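\documentclass[twocolumn,aps,pra,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\te}{\tilde\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rin}{\rho_{\rm in}}
\newcommand{\rbg}{\rho_{\rm bg}}
\newcommand{\yin}{y_{\rm in}}
\newcommand{\ybg}{y_{\rm bg}}
\newcommand{\yv}{y_{\rm v}}

\begin{document}

\title{When the Chameleon Cures the Galileon Void Pathology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Chameleon potential removes the void pathology of the cubic Galileon, without assuming spherical symmetry. A cure was recently found numerically for spherical voids, with a threshold that depends on the unknown field. We prove that (i) every smooth density field obeying an explicit curvature bound has a unique ghost-free and gradient-stable solution, however deep its voids, and the constant in the bound is optimal; (ii) for smooth voids of size $R$ far above the Compton wavelength $\lambda$, the critical Galileon coupling has an asymptotically exact closed form, and its gain over the pure Galileon grows as $(R/\lambda)^2$; and (iii) for top-hat voids the force stays real up to a gain of order $R/\lambda$, but the stable gain never exceeds six. No potential cures all voids, and the Chameleon destabilises some overdensities that are healthy without it.
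\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Galileon theories~\cite{NRT} hide their fifth force near matter through the Vainshtein mechanism~\cite{Vainshtein}. In deep voids, the same nonlinearity can leave the field equation without a real solution~\cite{Barreira}. Restoring time derivatives does not help~\cite{Winther}, and current $N$-body codes still patch the affected cells by hand~\cite{Ganjoo}. Used as a viability condition, the pathology excludes about $60\%$ of the parameter space scanned in~\cite{Moretti}.

A second screening mechanism might alleviate the problem~\cite{Hallam}. Sirera, Baker, Burrage, Hallam and Naidoo~\cite{Sirera} showed that a Chameleon potential~\cite{Khoury} can do so. Their numerical solutions for spherical voids remain real up to a Galileon coupling about ten times the pure-Galileon limit, of which a factor of four is a difference in normalisation. Their analytic threshold contains the unknown central field, and they checked stability numerically. This leaves open how large the gain can be, and whether it survives in a density field without symmetry.

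For the pure Galileon, Nicolis and Rattazzi~\cite{NR} showed that the source controls the kinetic matrix algebraically. They deduced that a solution with positive localised sources is stable, provided that it exists. Three-dimensional solutions have been computed in~\cite{Chan,White}, and Ref.~\cite{Chan} checked their ellipticity numerically.

Building on these works, we solve the existence problem for an explicit class of three-dimensional densities. We combine the algebraic argument of~\cite{NR} with the continuity and subsolution methods for Hessian equations~\cite{CNS,Guan} (see~\cite{LiLiang} for periodic data). We then discuss three results: (i) a cure that can be certified from the density alone, (ii) the exact threshold for large smooth voids, and (iii) the separate reality and stability thresholds of top-hat voids. We close by showing where the cure must fail. Proofs are given in the appendices.

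\section{Mixed screening equation in three dimensions}
\label{sec:equation}

We start from the quasi-static field equation, Eq.~(2) of~\cite{Sirera}. In the dimensionless variables of that paper, and with no symmetry imposed, it reads
\begin{equation}
F[y]\equiv\te\nabla^2y+\beta\big[(\nabla^2y)^2-(\nabla_{ij}y)^2\big]=\rho-W(y).
\label{eq:master}
\end{equation}
Here $y$ is the scalar, $\rho$ is the density, and lengths are in units of the size $R$ of the structure. The kinetic coefficient is $\te\equiv\epsilon\tilde\alpha\propto R^{-2}$, where $\tilde\alpha=1+6\alpha^2$ and $\alpha$ is the conformal coupling. The Vainshtein strength is $\beta\propto c_3R^{-4}$, with $c_3>0$ the Galileon coupling.

The function $W$ is minus the slope of the potential, and $W=y^{-2}$ in~\cite{Sirera}. We allow any smooth $W$ with $W'<0$ on an open interval $J$, provided that its range contains $[\inf\rho,\infty)$. This includes inverse powers and exponentials (for $\inf\rho>0$) and a mass term. The density-tracking minimum and the Compton wavelength are
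\begin{equation}
\yv=W^{-1}(\rho),\qquad \lambda^2(\rho)=\te/|W'(\yv)|.
\label{eq:compton}
\end{equation}
Except in Sec.~\ref{sec:tophat}, $\rho$ is a smooth function on $\mathbb R^3$, bounded together with each of its derivatives. This covers both isolated structures and periodic simulation boxes. Solutions are $C^2$ functions with bounded first and second derivatives and with values in a compact subset of $J$.

Scalar fluctuations $\pi$ about a solution obey
\begin{gather}
Z^{tt}\ddot\pi=\nabla_i(Z^{ij}\nabla_j\pi)-|W'|\pi,\nonumber\\
Z^{tt}=\te+2\beta\nabla^2y,\qquad Z^{ij}=Z^{tt}\delta_{ij}-2\beta\nabla_{ij}y.
\label{eq:Z}
\end{gather}
We call a solution \emph{stable} if $Z^{tt}>0$ and $Z^{ij}$ is positive definite everywhere. These are the strict no-ghost and gradient conditions of~\cite{Sirera}, and they make the conserved energy of $\pi$ positive.

To complete the square in Eq.~\eqref{eq:master}, we define
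\begin{equation}
c=\frac{\te}{4\beta},\qquad K=\frac{3\te^2}{8\beta},\qquad \kappa=\frac{8K}{9}=\frac{\te^2}{3\beta},
\label{eq:constants}
\end{equation}
and the matrix $A[y]=\delta_{ij}+\nabla_{ij}y/c$. With $\sigma_2(A)=\frac12[(\tr A)^2-A_{ij}A_{ij}]$, Eqs.~\eqref{eq:master} and~\eqref{eq:Z} become
\begin{gather}
\tfrac13\sigma_2(A)=f[y]\equiv1+\frac{\rho-W(y)}{K},\label{eq:sigma}\\
Z^{tt}=\tfrac12\te(\tr A-1),\quad Z^{ij}=\tfrac12\te(\delta_{ij}\tr A-A_{ij}).\nonumber
\end{gather}
If $\tr A>0$ and $\sigma_2>0$, every eigenvalue of $A$ is smaller in modulus than $\tr A$, so $Z^{ij}$ is positive. Since also $(\tr A)^2\ge3\sigma_2=9f$,
\begin{equation}
\tr A>0\ \text{ and }\ f>\tfrac19\quad\Longrightarrow\quad\text{stability}.
\label{eq:cone}
\end{equation}
This is the static form of the argument in~\cite{NR}. The condition $f>1/9$ says that $W(y)-\rho<\kappa$. In physical units, $\kappa$ is the density $\tilde\alpha^2M_{\rm Pl}^2H_0^2/(3\alpha c_3)$, independent of $R$.

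Our baseline is the pure Galileon, $W\equiv\rbg$, with the same $\te$, so none of the gains below contains a normalisation factor. Consider a spherical void rising from $\rin$ at its centre to $\rbg$, with depth $d\equiv\rbg-\rin$. Its pure-Galileon solution is real if and only if $d\le K$. It is stable if and only if $d<\kappa$ (Appendix~\ref{app:radial}), that is,
\begin{equation}
\beta<\beta_{\rm V}\equiv\te^2/(3d).
\label{eq:betaV}
\end{equation}

\section{Curing voids of any shape}
\label{sec:cure}

With a potential, Eq.~\eqref{eq:cone} cannot be applied directly, because $f$ depends on the unknown field. However, $f$ increases with $y$, so a lower bound on the field is enough. Any suitable test field provides such a bound, and also guarantees that the solution exists (Appendices~\ref{app:comparison} and~\ref{app:existence}).

\emph{Equation~\eqref{eq:master} has at most one stable solution. It has exactly one if there is a smooth test field $\psi$, with bounded derivatives and values in a compact subset of $J$, such that everywhere}
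\begin{equation}
\tr A[\psi]>0,\qquad \tfrac19\le f[\psi]<\tfrac13\sigma_2(A[\psi]).
\label{eq:test}
\end{equation}
\emph{This solution is smooth and satisfies $y>\psi$.}

The solution inherits every symmetry of $\rho$, including periodicity. Around an isolated structure it relaxes to $\ybg=W^{-1}(\rbg)$.

A natural test field is the tracking minimum of a slightly denser universe, $\psi=W^{-1}(\rho+\kappa)$, for which $f[\psi]=1/9$. Equation~\eqref{eq:test} then holds if $\partial_n^2\psi>-2c/3$ for every unit vector $n$. If $W$ is convex, as in all the examples above, then so is $W^{-1}$, and
$\partial_n^2\psi\ge-\lambda^2(\rho+\kappa)\,\partial_n^2\rho/\te$.
Here $\lambda(\rho+\kappa)$ is the Compton wavelength at density $\rho+\kappa$. Using $2\te c/3=\kappa/2$, we obtain our main result.

\emph{For convex $W$, a unique stable solution exists whenever, at every point and in every direction,}
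\begin{equation}
\boxed{\ \lambda^2(\rho+\kappa)\,\partial_n^2\rho<\frac{\kappa}{2}\ }
\label{eq:criterion}
\end{equation}

The pure Galileon limits the depth of a void. The Chameleon replaces this with a limit on the curvature of the density across one Compton wavelength. No symmetry, small parameter or numerical solution is needed. In a fixed theory the left-hand side scales as $R^{-2}$, so every smooth profile, of any depth, is cured once it is large enough.

The criterion also tolerates small-scale roughness. Suppose that $0\le\rho_{\rm s}-\rho\le\eta<\kappa$ for a smooth envelope $\rho_{\rm s}$ and a constant $\eta$. The test field $\psi=W^{-1}(\rho_{\rm s}+\kappa-\eta)$ has $1/9\le f[\psi]\le1/9+\eta/K$. It satisfies Eq.~\eqref{eq:test} if all eigenvalues of $A[\psi]$ exceed $(1/9+\eta/K)^{1/2}$, which follows from
\begin{equation}
\lambda^2(\rho_{\rm s}+\kappa-\eta)\,\partial_n^2\rho_{\rm s}<\frac\kappa4\Big(3-\sqrt{1+8\eta/\kappa}\Big).
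\label{eq:rough}
\end{equation}
Taking $\rho_{\rm s}$ constant gives a further sufficient condition, which does not need convexity:
\begin{equation}
\sup\rho-\inf\rho<\kappa.
\label{eq:amplitude}
\end{equation}

\section{The exact threshold for large voids}
\label{sec:threshold}

Having found a sufficient condition, we now ask where stability is actually lost. Let $\beta_{\rm stab}$ be the supremum of the couplings below which a stable solution always exists. For a fixed, non-constant profile $\rho$, define
\begin{equation}
M\equiv\sup_{x,n}\,\max\big\{-\nabla^2\yv,\ \partial_n^2\yv-\nabla^2\yv\big\}.
\label{eq:M}
\end{equation}
The first entry controls the ghost. The second controls the gradient instability along $n$. In Appendix~\ref{app:threshold} we prove the following.

\emph{For every such profile and every allowed $W$, $M$ is positive and}
\begin{equation}
\lim_{\te\to0}\frac{\beta_{\rm stab}}{\te}=\frac1{2M}.
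\label{eq:threshold}
\end{equation}

The threshold is therefore linear in $\te$, while the pure-Galileon one is quadratic. The gain grows without bound, as $1/\te\propto(R/\lambda)^2$.

As an example, take convex $W$ and the Gaussian void $\rho=\rbg-d\,e^{-|x|^2/2}$, and write $\lambda_{\rm in}=\lambda(\rin)$. Since $\partial_n^2\rho\le d$ and $\lambda(\rho+\kappa)\le\lambda_{\rm in}$, Eq.~\eqref{eq:criterion} holds when $2\lambda_{\rm in}^2d<\kappa$. Restoring units,
\begin{equation}
\frac{\beta_{\rm stab}}{\beta_{\rm V}}\ge\frac{R^2}{2\lambda_{\rm in}^2}
\label{eq:gaussian}
\end{equation}
for every $R$ and every depth. Conversely, the value of $-\nabla^2\yv$ at the centre gives $M\ge3d\lambda_{\rm in}^2/\te$. By Eq.~\eqref{eq:threshold}, the ratio of the two sides of Eq.~\eqref{eq:gaussian} then tends to one as $R/\lambda_{\rm in}\to\infty$. Hence \emph{the constant $1/2$ in Eq.~\eqref{eq:criterion} cannot be increased.}

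\section{Top-hat voids}
\label{sec:tophat}

We next turn to the top-hat void of~\cite{Sirera}, with $W=y^{-2}$, and take its wall to be sharp. The density is $\rin=b^2$ for $x<1$ and $\rbg=a^2$ for $x>1$, with $a>b>0$. A \emph{real solution} is a radial $C^1$ solution on the branch used in~\cite{Sirera} that tends to $\ybg$. Stability is required for $x\ne1$.

The estimate in Eq.~(7) of~\cite{Sirera} is made at the centre of the void. For a sharp top-hat, the normalised discriminant is in fact smallest at the wall, and an energy identity there eliminates the unknown field (Appendix~\ref{app:radial}). For $\rho_1<\rho_2$, define
\begin{equation}
E(\rho_1,\rho_2)=\frac{(\sqrt{\rho_2}-\sqrt{\rho_1})^2}{2(\sqrt{\rho_1}+\sqrt{\rho_2})}.
\label{eq:E}
\end{equation}
\emph{A real solution exists if}
\begin{equation}
\frac{\te^3}{96\beta^2}>E(\rin,\rbg+K),
\label{eq:real_yes}
\end{equation}
\emph{and none exists if $K<d$ and}
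\begin{equation}
\frac{\te^3}{96\beta^2}<E(\rin+K,\rbg).
\label{eq:real_no}
\end{equation}
These bounds hold for all $\te$. They meet as $\te\to0$, giving the reality threshold
\begin{equation}
\beta_{\rm real}\sim\frac{\te^{3/2}}{a-b}\sqrt{\frac{a+b}{48}},
\label{eq:beta_real}
\end{equation}
whose gain over $\beta_{\rm V}$ is of order $R/\lambda$.

Stability is much more restrictive. \emph{For every $\te$, a stable solution requires}
\begin{equation}
\frac{\beta}{\beta_{\rm V}}<\frac{6(a+b)}{a+3b}<6,
\label{eq:wall}
\end{equation}
\emph{and the first bound is the exact threshold as $\te\to0$.}

Ref.~\cite{Sirera} found a narrow band of real but unstable solutions at $\epsilon=0.1$. Equations~\eqref{eq:beta_real} and~\eqref{eq:wall} show that, for large sharp-walled voids, this band takes up almost the whole real range of $\beta$. Table~\ref{tab:gain} collects the different regimes.

\begin{table}[t]
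\begin{ruledtabular}
\begin{tabular}{lll}
Void & Requirement & Gain in $\beta$\\
\hline
Smooth, $R\gg\lambda$ & stable & $\propto(R/\lambda)^2$\\
Top-hat, $R\gg\lambda$ & real & $\propto R/\lambda$\\
Top-hat, $R\gg\lambda$ & stable & $6(a+b)/(a+3b)$\\
Spherical, $R\ll\lambda$ & stable & $1$
\end{tabular}
\end{ruledtabular}
\caption{Asymptotic gain in the critical coupling over a pure Galileon with the same kinetic term.}
\label{tab:gain}
\end{table}

\section{Limits of the cure}
\label{sec:limits}

One might hope that a better potential would cure every void. It cannot. Take any smooth spherical profile with $\rho(0)=\rin$ and $\rho=\rbg$ for $x\ge1$. For every allowed $W$, a stable solution obeys (Appendix~\ref{app:radial})
\begin{equation}
y(0)\le\ybg+K/\te,\qquad W(y(0))-\rin<\kappa.
\label{eq:small}
\end{equation}
As $R\to0$ in a fixed theory, $\te\to\infty$ at fixed $K$, and these inequalities force $d\le\kappa$. \emph{Whatever the potential, a void of depth $d>\kappa$ has no stable solution if it is small enough.} The constant in Eq.~\eqref{eq:amplitude} is therefore optimal too.

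The potential can also do harm. In the pure Galileon, a spherical source with $\rho\ge\rbg$ is stable for all $\beta$. In the mixed theory, Eq.~\eqref{eq:threshold} gives a finite threshold for every sufficiently large smooth structure, including overdense ones. The instabilities found around dense spheres in Appendix~B of~\cite{Sirera} must therefore involve the potential.

No choice of $\beta>0$ removes this effect. \emph{Let $W=y^{-2}$, and let $r$ satisfy $cr^2/3<(\rbg+\kappa)^{-1/2}$. Then there are constants $s>0$ and $\rho_{\rm w}$ such that no stable solution exists for any density $\rho\ge\rbg$ with}
\begin{equation}
\begin{aligned}
\rho&=\rbg&&\text{for }|x|\le r,\\
\rho&\ge\rho_{\rm w}&&\text{for }r+s\le|x|\le r+3s.
\end{aligned}
\label{eq:hollow}
\end{equation}
The dense wall holds the field down, so the cavity acts as a deep void even though it is not underdense (Appendix~\ref{app:hollow}). We do not claim that realistic objects reach the required wall density.

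\section{Conclusions}
\label{sec:conclusions}

The Chameleon cure of the Galileon void pathology does not rely on spherical symmetry. Any density field obeying Eq.~\eqref{eq:criterion} has exactly one stable solution, at any void depth. For large smooth structures the threshold is given by Eq.~\eqref{eq:threshold}, and the allowed coupling grows as $(R/\lambda)^2$. Sharp walls cap the stable gain at six, and voids far below the Compton wavelength gain nothing.

For simulations, Eqs.~\eqref{eq:criterion} and~\eqref{eq:rough} can be tested on the density before the field equation is solved. Where one of them holds throughout the box, the continuum equation needs no regularisation. For model building, a top-hat can be a poor proxy for a smooth void, since it overstates the gain if only reality is checked and understates it if stability is imposed.

All these statements concern the quasi-static equation~\eqref{eq:master} and scalar fluctuations on a fixed matter distribution. At finite $R/\lambda$, Eq.~\eqref{eq:criterion} is sufficient but not necessary. We have not addressed how the field evolves once the stable solution is lost.

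\appendix

\section{Comparison and uniqueness}
\label{app:comparison}

Let $w$ be bounded and $C^2$. Maximising $w-\nu\sqrt{1+|x|^2}$ and letting $\nu\to0$ gives points where $w\to\sup w$ and $\nabla_{ij}w\le\nu\delta_{ij}$. We call these near-maxima, and define near-minima likewise. If $B^{ij}$ is bounded and non-negative, $q\ge q_0>0$ and $C\ge0$, they give the maximum principle
\begin{equation}
B^{ij}\nabla_{ij}w-qw\ge-C\quad\Longrightarrow\quad w\le C/q_0.
\label{eq:MP}
\end{equation}

Since $F$ is quadratic,
\begin{equation}
F[y_1]-F[y_2]=\tfrac12\big(Z^{ij}[y_1]+Z^{ij}[y_2]\big)\nabla_{ij}(y_1-y_2).
\label{eq:difference}
\end{equation}
Thus $F$ is an increasing function of the Hessian among Hessians with positive $Z^{ij}$. Also, $W(y_1)-W(y_2)=-q(y_1-y_2)$, with $q$ bounded below by a positive constant. If both fields have positive $Z^{ij}$, Eq.~\eqref{eq:MP} therefore gives
\begin{equation}
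F[y_1]+W(y_1)\ge F[y_2]+W(y_2)\ \Longrightarrow\ y_1\le y_2.
\label{eq:comparison}
\end{equation}
Uniqueness of the stable solution follows. Comparing with constant fields gives
\begin{equation}
W^{-1}(\sup\rho)\le y\le W^{-1}(\inf\rho).
\label{eq:range}
\end{equation}

Finally, suppose that $\rho-\rbg$ decays exponentially. By Eq.~\eqref{eq:difference}, $w=y-\ybg$ solves $B^{ij}\nabla_{ij}w-qw=\rho-\rbg$. For small $\mu>0$, the function $\chi=\exp(-\mu\sqrt{1+|x|^2})$ obeys $B^{ij}\nabla_{ij}\chi-q\chi\le-q_0\chi/2$. Applying Eq.~\eqref{eq:MP} to $\pm w-C\chi$, with $C$ large, shows that $y\to\ybg$.

\section{Existence}
\label{app:existence}

We use two standard results, writing $C^{k,\theta}$ for H\"older spaces with norms taken uniformly over $\mathbb R^3$.

\emph{Schauder theory}~\cite{GT,Krylov}. If $B^{ij}$ and $q$ are uniformly positive and lie in $C^{0,\theta}$, then $B^{ij}\nabla_{ij}-q$ is an isomorphism from $C^{2,\theta}$ to $C^{0,\theta}$. Its inverse is bounded in terms of these data.

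\emph{The Evans--Krylov estimate} (Theorem~17.14 of~\cite{GT}). Let a smooth $u$ solve $h(\nabla_{ij}u)=g$, where $h$ is smooth, concave and uniformly elliptic on a compact convex set containing the Hessians of $u$. Then $C^2$ bounds on $u$ and $g$ give an interior $C^{2,\theta}$ bound on $u$, for some $\theta>0$.

Let $\psi$ satisfy Eq.~\eqref{eq:test}, and put $\rho_0=F[\psi]+W(\psi)$. The last inequality in Eq.~\eqref{eq:test} says that $\rho_0>\rho$. We deform the density through $\rho_t=(1-t)\rho_0+t\rho$. Let $\mathcal T$ be the set of $t\in[0,1]$ for which there is a $C^{2,1/2}$ solution with $\tr A>0$ and $\inf\sigma_2(A)>0$.

The set $\mathcal T$ contains $t=0$, where $y=\psi$. Each eigenvalue $\mu_i$ of $A$ obeys
\begin{equation}
\tr A-\mu_i=\frac{(\tr A)^2-\mu_i^2}{\tr A+\mu_i}\ge\frac{\sigma_2(A)}{\tr A},
\label{eq:elliptic}
\end{equation}
so the linearised operator $L=Z^{ij}\nabla_{ij}-|W'|$ is uniformly elliptic and invertible. By the implicit function theorem, $\mathcal T$ is open. Schauder theory applied to difference quotients shows that each solution has bounded derivatives of all orders. To show that $\mathcal T$ is closed, we derive bounds that do not depend on $t$.

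\emph{The field.} Since $\rho_0\ge\rho_t\ge\rho$, Eqs.~\eqref{eq:comparison} and~\eqref{eq:range} give $\psi\le y\le W^{-1}(\inf\rho)$. Hence $|W'(y)|\ge q_0>0$ and
\begin{equation}
f\equiv1+\frac{\rho_t-W(y)}{K}\ge f[\psi]\ge\frac19.
\label{eq:flower}
\end{equation}

\emph{The gradient.} Differentiating the equation gives $L(\nabla_ky)=\nabla_k\rho_t$. By Eq.~\eqref{eq:MP}, $|\nabla_ky|\le\sup|\nabla_k\rho_t|/q_0$.

\emph{The Hessian.} The quadratic form $\sigma_2$ has Lorentzian signature on symmetric matrices, and $\{\tr A>0,\ \sigma_2>0\}$ is its future cone. By the reverse triangle inequality, $\sqrt{\sigma_2}$ is concave there. We apply $\nabla^2$ to $\sqrt{\sigma_2(A)}=\sqrt{3f}$ and drop the non-positive term quadratic in $\nabla A$, which gives
\begin{equation*}
Z^{ij}\nabla_{ij}(\nabla^2y)\ge K\nabla^2f-\frac{K|\nabla f|^2}{2f}.
\end{equation*}
Inserting the definition of $f$,
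\begin{equation}
L(\nabla^2y)\ge\nabla^2\rho_t-W''|\nabla y|^2-\frac{K|\nabla f|^2}{2f}.
\end{equation}
The right-hand side is bounded by the previous two steps. Equation~\eqref{eq:MP} then bounds $\nabla^2y$ from above. Since $A_{ij}A_{ij}<(\tr A)^2$, the whole Hessian is bounded.

Thus $A$ stays in a fixed compact convex set $\{\sigma_2\ge1/3,\ 0<\tr A\le C\}$. On this set $\sqrt{\sigma_2}$ is concave and, by Eq.~\eqref{eq:elliptic}, uniformly elliptic. The Evans--Krylov estimate on unit balls, followed by Schauder theory, bounds all derivatives uniformly. If $t_j\in\mathcal T$ and $t_j\to t$, a subsequence of the solutions converges locally to a solution with the same bounds. Hence $\mathcal T$ is closed, and $\mathcal T=[0,1]$.

At $t=1$, suppose that $y=\psi$ at some point. There $\nabla_{ij}y\ge\nabla_{ij}\psi$, so $F[y]\ge F[\psi]$ and $\rho\ge\rho_0$, a contradiction. Therefore $y>\psi$ and $f>1/9$, and the solution is stable by Eq.~\eqref{eq:cone}.

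\section{The large-void threshold}
\label{app:threshold}

If $M\le0$, then $\yv$ is bounded and subharmonic on every plane, and hence constant. So $M>0$. We write $\beta=\gamma\te$ and $F=\te Q$, where $Q[y]=\nabla^2y+2\gamma\sigma_2(\nabla_{ij}y)$.

\emph{Below the threshold.} Fix $\gamma_0<1/(2M)$. All estimates below are uniform in $0<\gamma\le\gamma_0$. By Eq.~\eqref{eq:M}, both $Z^{tt}[\yv]/\te$ and the eigenvalues of $B^{ij}\equiv Z^{ij}[\yv]/\te$ are at least $1-2\gamma_0M>0$. With $q=|W'(\yv)|$, set
\begin{equation}
y_{\rm a}=\yv+\te\,Q[\yv]/q.
\end{equation}
Taylor expansion shows that the residual $N=F[y_{\rm a}]+W(y_{\rm a})-\rho$ is $O(\te^2)$ in $C^1$. In the coordinates $\xi=x/\sqrt{\te}$, the equation for $w=y-y_{\rm a}$ is
\begin{align}
&B^{ij}w_{ij}-qw=-N-\mathcal R(w),\label{eq:fixed}\\
&\mathcal R(w)=\Big(\frac{Z^{ij}[y_{\rm a}]}{\te}-B^{ij}\Big)w_{ij}+\frac{2\gamma}{\te}\sigma_2(w_{ij})\nonumber\\
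&\qquad\qquad+W(y_{\rm a}+w)-W(y_{\rm a})+qw,\nonumber
\end{align}
where $w_{ij}=\partial^2w/\partial\xi_i\partial\xi_j$.

By Schauder theory in $\xi$, the operator on the left has an inverse from $C^{0,1/2}$ to $C^{2,1/2}$ that is bounded uniformly for $\te\le1$. We have $\mathcal R(0)=0$, and on a ball $\|w\|_{C^{2,1/2}}\le C\te^2$ the Lipschitz constant of $\mathcal R$ is $O(\te)$. For large $C$ and small $\te$, Eq.~\eqref{eq:fixed} thus defines a contraction of this ball. In the original coordinates its fixed point has $\nabla_{ij}y=\nabla_{ij}\yv+O(\te)$, so it is stable for small $\te$.

\emph{Above the threshold.} Fix $\gamma$, so that $c=1/(4\gamma)$ is fixed and $K=3c\te/2$. Suppose that stable solutions exist along a sequence $\te\to0$. Let $w=y-\yv$, and choose $k$ with $\|\nabla_{ij}\yv\|\le k-1$. By Eq.~\eqref{eq:range}, $F[y]=W(\yv)-W(y)=qw$, where now $q\ge q_0>0$ independently of $\te$.

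At near-maxima of $w$ we have $\nabla_{ij}y\le k\delta_{ij}$, so Eq.~\eqref{eq:difference} gives $F[y]\le\te(3k+6\gamma k^2)$. At near-minima, the smallest eigenvalue of $A$ obeys $\mu_3\ge-k/c$. Stability makes all pair sums of eigenvalues positive, and
\begin{equation}
\sigma_2(A)=(\mu_1+\mu_3)(\mu_2+\mu_3)-\mu_3^2.
\end{equation}
Thus $\sigma_2\ge-k^2/c^2$ if $\mu_3<0$, and $\sigma_2\ge0$ otherwise. It follows that $F[y]\ge-K(1+k^2/3c^2)$. Both bounds are $O(\te)$, so $y\to\yv$ uniformly.

The stability conditions are $1+2\gamma\nabla^2y>0$ and $1+2\gamma(\nabla^2y-\partial_n^2y)>0$. They are linear in $y$, so they pass to the limit as distributions and give $2\gamma M\le1$. Together with the previous step, this proves Eq.~\eqref{eq:threshold}.

\section{Spherical voids}
\label{app:radial}

Let $x$ now be the radius and $\mathcal I=\int_0^xs^2(\rho-W)\,ds$. Integrating Eq.~\eqref{eq:master} once gives
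\begin{equation}
y'=cx(p-1),\qquad p^2=1+\frac{3\mathcal I}{Kx^3},\qquad p\ge0.
\label{eq:radial}
\end{equation}
The discriminant of~\cite{Sirera} is $\Delta=(\te xp)^2$. The eigenvalues of $A$ are $p$, $p$ and $(3f-p^2)/(2p)$, so stability is equivalent to
\begin{equation}
p>0,\qquad3f+p^2>0,\qquad3f+3p^2-2p>0.
\label{eq:radial_stable}
\end{equation}
These conditions hold if $p>0$ and $f>1/9$. At the centre $f=p^2$, and they require $f>1/9$. For the pure Galileon, $p^2$ is the volume average of the known function $f$. This gives Eq.~\eqref{eq:betaV}, and also the stability of spherical sources with $\rho\ge\rbg$.

\emph{Small voids.} By Appendix~\ref{app:comparison}, a stable solution is radial and tends to $\ybg$. We may assume $y(0)>\ybg$. Let $X\le\infty$ be the first radius at which $y=\ybg$. For $1<x<X$, the charge $\mathcal I$ increases, so $1-p^2\le x^{-3}$. Hence $-y'\le cx\min(1,x^{-3})$ on $(0,X)$. Integrating gives $y(0)-\ybg\le3c/2=K/\te$. Together with $f(0)>1/9$, this is Eq.~\eqref{eq:small}.

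\emph{Shape of top-hat solutions.} Write $y_0=y(0)$, $y_1=y(1)$, $p_1=p(1)$ and $\yin=1/b$. If $y_0\ge\yin$, the field never decreases and cannot tend to $\ybg$. So $y_0<\yin$, and inside the void $\mathcal I<0$ and $y$ decreases. Since $K(1-p^2)$ is the volume average of the increasing function $W(y)-\rin$, $p$ decreases and
\begin{equation}
K(1-p^2)\le\min\{K,\,W(y)-\rin\}\quad(x\le1).
\label{eq:average}
\end{equation}
Outside, if $\mathcal I$ reaches zero while $y>\ybg$, the field then rises for ever. If $y\le\ybg$ while $\mathcal I<0$, it falls for ever. A real solution therefore decreases to $\ybg$, with $\mathcal I$ negative and increasing for $x>1$. In particular $p_1\le p<1$ everywhere.

\emph{Energy identity.} Define $T=\te(1+2p)y'^2/6$. From Eq.~\eqref{eq:radial}, $xpp'=\frac32(f-p^2)$, and differentiation gives
\begin{equation}
\frac{dT}{dy}=\rho-W+D,\qquad D=\frac K9(1-p)(7+5p).
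\end{equation}
For $0\le p\le1$ we have $0\le D\le K(1-p^2)$. The function $T$ vanishes at the centre and along a sequence $x\to\infty$. Its value at the wall is therefore
\begin{align}
T_1&=\frac{\te^3}{96\beta^2}(1-p_1)^2(1+2p_1)\label{eq:T1}\\
&=\int_{y_1}^{y_0}(W-\rin-D)\,dy\label{eq:Tin}\\
&=\int_{\ybg}^{y_1}(\rbg-W+D)\,dy.\label{eq:Tout}
\end{align}

Let $U_\rho(y)=\rho y+1/y-2\sqrt\rho\ge0$, so that $U_\rho'=\rho-W$. The bounds on $D$ give
\begin{equation}
U_{\rbg}(y_1)\le T_1\le\min\{U_{\rin}(y_1),\,U_{\rbg+K}(y_1)\}.
\label{eq:Ubounds}
\end{equation}
By Eq.~\eqref{eq:average}, the integrand in Eq.~\eqref{eq:Tin} is at least $\max\{0,W-\rin-K\}$. Moreover, $p(0)^2\ge0$ gives $y_0\ge y_K\equiv(\rin+K)^{-1/2}$. Hence $T_1\ge U_{\rin+K}(y_1)$ whenever $y_1\le y_K$.

Between their minima, $U_{\rho_1}$ and $U_{\rho_2}$ are monotone in opposite directions. They cross at $y=2/(\sqrt{\rho_1}+\sqrt{\rho_2})$, at height $E(\rho_1,\rho_2)$. Considering $y_1$ on either side of the crossing gives
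\begin{equation}
E(\rin+K,\rbg)\le T_1\le E(\rin,\rbg+K),
\label{eq:Tbounds}
\end{equation}
where the lower bound assumes $K<d$. The factor $(1-p_1)^2(1+2p_1)$ decreases from $1$ to $0$ on $[0,1]$. Equations~\eqref{eq:T1} and~\eqref{eq:Tbounds} thus rule out a real solution when Eq.~\eqref{eq:real_no} holds.

\emph{Existence.} Assume Eq.~\eqref{eq:real_yes}, and shoot from the centre. While $p>0$, Eq.~\eqref{eq:radial} is a Volterra equation with locally Lipschitz nonlinearity, so its solution depends continuously on $y_0$. Let $\mathcal U$ be the set of $y_0<\yin$ for which $p>0$ and $y>\ybg$ up to and including a radius $X>1$ where $\mathcal I$ returns to zero. This set is open, because $\mathcal I'(X)>0$. By continuity from $y_0=\yin$, it contains a maximal interval $(y_*,\yin)$.

For $y_0\in\mathcal U$, Eq.~\eqref{eq:Tout} holds with lower limit $y(X)>\ybg$, so the upper bound in Eq.~\eqref{eq:Tbounds} still applies. Equations~\eqref{eq:real_yes} and~\eqref{eq:T1} then bound $p$ away from zero, uniformly in $y_0$. We can therefore let $y_0\downarrow y_*$ along a sequence with $X\to X_*\le\infty$. The limiting solution has $p>0$, $y\ge\ybg$ and $\mathcal I\le0$ up to $X_*$, and $\mathcal I(1)<0$.

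If $X_*$ were finite, then $\mathcal I(X_*)=0$. The case $y(X_*)=\ybg$ would force $\mathcal I\equiv0$ on $[1,X_*]$, by uniqueness for the initial-value problem. The case $y(X_*)>\ybg$ would put $y_*$ in $\mathcal U$. Both are impossible, so $X_*=\infty$. The field then decreases to a limit, which must be $\ybg$ because $\mathcal I$ never turns positive.

To obtain Eq.~\eqref{eq:beta_real}, note that $\te^3/(96\beta^2)=2K^2/(27\te)$. For any $K_0>0$, Eq.~\eqref{eq:real_yes} holds for all $K\ge K_0$ once $\te$ is small. For $K\le K_0$, both bounds in Eq.~\eqref{eq:Tbounds} equal $E(\rin,\rbg)+O(K_0)$. Letting $K_0\to0$ gives the result.

\emph{Stability at the wall.} Equation~\eqref{eq:Ubounds} gives $U_{\rbg}(y_1)\le U_{\rin}(y_1)$, that is, $y_1\le2/(a+b)$. Just inside the wall, Eq.~\eqref{eq:radial_stable} and $p_1<1$ require $f>-1/3$. Hence
\begin{equation}
\frac{4K}{3}>W(y_1)-\rin\ge\frac{(a-b)(a+3b)}{4},
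\label{eq:Kwall}
\end{equation}
which is Eq.~\eqref{eq:wall}.

Conversely, let $\te\to0$ with $4K/3$ above the last expression by a fixed margin. A real solution with $p>0$ exists by Eq.~\eqref{eq:real_yes}. If $\kappa>d$, it has $f>1/9$ and is stable. Otherwise $K$ is bounded, and Eqs.~\eqref{eq:T1} and~\eqref{eq:Tbounds} give $p\to1$ uniformly. Then $D\to0$ and $y_0\to\yin$, so Eqs.~\eqref{eq:Tin} and~\eqref{eq:Tout} give $y_1\to2/(a+b)$. The minimum of $f$ lies just inside the wall and stays a fixed distance above $-1/3$. Equation~\eqref{eq:radial_stable} therefore holds for small $\te$.

\section{Hollow overdensities}
\label{app:hollow}

For $s,y_{\rm w}>0$, set $Y=y_{\rm w}+c(r+2s)^2/3$ and $k=2Y/r^2$. As $s,y_{\rm w}\to0$, we have $k\to2c/3$ and $K[1-(1-k/c)^2]\to\kappa$. By the assumption on $r$, we can therefore fix $s$ and $y_{\rm w}$ so that $k<c$ and
\begin{equation}
Y^{-2}-\rbg>K\big[1-(1-k/c)^2\big].
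\label{eq:choice}
\end{equation}
We then take
\begin{equation}
\rho_{\rm w}=y_{\rm w}^{-2}+6\te\ybg/s^2+24\beta\ybg^2/s^4.
\end{equation}

Suppose that a stable solution exists. By Eq.~\eqref{eq:range}, $0<y\le\ybg$. For $|z|=r+2s$, compare $y$ with $\varphi=y_{\rm w}+\ybg|x-z|^2/s^2$ on the ball $|x-z|\le s$, which lies in the wall. If $y(z)>y_{\rm w}$, then $y-\varphi$ has a positive interior maximum. There
\begin{equation*}
\rho_{\rm w}-y_{\rm w}^{-2}<F[y]\le F[\varphi]=\rho_{\rm w}-y_{\rm w}^{-2},
\end{equation*}
which is impossible. So $y\le y_{\rm w}$ on the sphere $|x|=r+2s$.

The no-ghost condition makes $y+c|x|^2/3$ subharmonic, so $y\le Y$ inside that sphere. The function $y+k|x|^2/2$ is then at most $Y$ at the origin, and exceeds $Y$ on $|x|=r$. It therefore has a minimum inside the cavity. At that point $A\ge(1-k/c)\delta_{ij}$, so $f\ge(1-k/c)^2$. Since $W(y)\ge Y^{-2}$, this contradicts Eq.~\eqref{eq:choice}.

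\end{document}
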